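\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hmargin=3cm,vmargin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\capacity}{\operatorname{Cap}}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title[Chebyshev polynomials via the residue theorem]
{Chebyshev polynomials on an analytic arc\\ via the residue theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Buchecker, Eichinger, Rubin and
Wennman that the Widom factors of an analytic Jordan arc have the limit
conjectured by Christiansen, Simon and Zinchenko. The lower bound comes from a
single contour integral, which also yields Szeg\H{o}--Widom asymptotics,
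now uniformly on the arc. Only textbook complex analysis is used, and all
error terms are exponentially small.
\end{abstract}

\maketitle

\section{Introduction}

Let \(E\subset\C\) be compact, with logarithmic capacity \(\capacity(E)>0\).
Its \emph{Chebyshev polynomial} \(T_n\) minimizes the supremum norm
\(\|\cdot\|_E\) among monic polynomials of degree \(n\). The size of the minimum
is measured by the \emph{Widom factor}
\[
\mathcal W_n(E)=\frac{\|T_n\|_E}{\capacity(E)^n}.
\]
An interval has \(\mathcal W_n=2\) for all \(n\ge1\), whereas Faber
\cite{Faber} showed that \(\mathcal W_n\to1\) for an analytic Jordan curve.

Widom \cite{Widom} expected every smooth Jordan arc \(\gamma\) to behave like
an interval. Circular arcs do not, by a computation of Thiran and Detaille
\cite{TD}; see also Totik and Yuditskii \cite{TY}. Guided by a result of Alpan
and Zinchenko \cite{AZ} on orthogonal polynomials, Christiansen, Simon and
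Zinchenko \cite[Conjecture~3.4]{CSZ} proposed another value for the limit.

We state it in the notation of \cite{BERW}. Let \(\phi\) map
\(\Omega=\widehat\C\setminus\gamma\) conformally onto the exterior of the unit
disk, with \(\phi(z)=z/\capacity(\gamma)+O(1)\) at infinity, and let the
subscripts \(\pm\) denote limits from the two sides of \(\gamma\). Let \(\rho\)
be the outer function on \(\Omega\) with
\begin{equation}\label{eq:rho}
|\rho_\pm|=\frac{|\phi'_\pm|}{|\phi'_+|+|\phi'_-|},\qquad \rho(\infty)>0 .
\end{equation}
The conjectured limit is \(1/\rho(\infty)\). Buchecker, Eichinger, Rubin and
Wennman \cite[Theorem~1.1]{BERW} proved the conjecture for \emph{analytic} arcs,
that is, for \(\gamma=\chi([-1,1])\) with \(\chi\) holomorphic and injective in
a neighborhood of \([-1,1]\). We give a simpler proof of their theorem, which
comes with an exponential rate.

\begin{thm}\label{thm:main}
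For every analytic Jordan arc \(\gamma\) there is \(r\in(0,1)\) such that
\[
\mathcal W_n(\gamma)=\frac1{\rho(\infty)}+O(r^n),\qquad n\to\infty.
\]
\end{thm}

The same method describes the polynomials. Put \(g=\rho/\rho(\infty)\).

\begin{thm}\label{thm:SW}
For every analytic Jordan arc \(\gamma\) there is \(q\in(0,1)\) such that
\[
\Big\|\frac{T_n}{\capacity(\gamma)^n}
-\big(g_+\phi_+^n+g_-\phi_-^n\big)\Big\|_\gamma=O(q^n).
\]
For each compact \(X\subset\Omega\) there is \(q_X\in(0,1)\) such that,
uniformly on \(X\),
\[
\frac{T_n}{\capacity(\gamma)^n\,g\,\phi^n}=1+O(q_X^n).
\]
\end{thm}

This sharpens \cite[Theorem~1.2]{BERW}, where both errors are \(O(\log n/n)\)
and the first is measured in \(L^2(\gamma,|dz|)\).

\subsection{Outline of the proofs}
The model for the lower bound is a classical identity. If
\(P(z)=az^n+\cdots\), then integrating \(P(\cos t)/\sin nt\) around a period
rectangle gives
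\[
2^{1-n}a=\frac1{2n}\sum_{j=0}^{2n-1}(-1)^jP\Big(\cos\frac{\pi j}{n}\Big),
\]
and therefore \(\|P\|_{[-1,1]}\ge2^{1-n}|a|\).

On an analytic arc we substitute \(z=\chi(\cos t)\), so that \(t\) and \(-t\)
represent the two sides of the arc and the endpoints need no special
treatment (Section~\ref{s:unfold}). By \eqref{eq:rho}, the function
\(S_n=\rho_+\phi_+^n+\rho_-\phi_-^n\) is a convex combination of two
unimodular numbers, \(e^{i\theta_n(t)}\) and \(e^{i\theta_n(-t)}\). It is
exponentially close to a polynomial, and this gives the upper bound
(Section~\ref{s:upper}). The difference of the same two numbers takes the place
of \(\sin nt\). The residue theorem then gives an analogue of the identity
above, with positive weights and an exponentially small error, and the lower
bound follows (Section~\ref{s:lower}). Inserting a Cauchy kernel into the
integral proves Theorem~\ref{thm:SW} (Section~\ref{s:SW}).

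\subsection{Discussion}
No result of \cite{BERW} is used, but several ideas come from that paper. The
trial polynomial in the upper bound is theirs. It refines the weighted Faber
polynomials of Widom \cite[Section~11]{Widom} and Alpan \cite{Alpan}, and
Lemma~\ref{lem:Faber} below is an analytic case of \cite[Lemma~11.2]{Widom}.
Also from \cite{BERW} are the idea of testing at the points where \(|S_n|=1\),
in the tradition of extremal signatures \cite{RS}, and the expansion of a square
that opens Section~\ref{s:SW}. Up to a constant factor, our kernel
\(K_n\,dt\) is \(dz/U\), where \(U\) is the main term of their dual Faber
polynomial \cite[Section~4.4]{BERW}. The contour argument is of the kind long
used to estimate the error of the trapezoidal rule; see \cite{TW}.

The new observation is that \(U\) need not be turned into a polynomial. In
\cite{BERW} the lower bound rests on the exact solution of the Chebyshev problem
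on \(n+1\) points. To evaluate that solution, the authors build dual Faber
polynomials from a jump problem, find the asymptotics of these polynomials and
their derivatives, and move their zeros onto \(\gamma\) using Rouch\'e's theorem
and a separation estimate. All these steps disappear here, because the residue
theorem only requires a kernel defined near the arc. We need not estimate the
individual weights or the spacing of the nodes, or even count the nodes.
Moreover, the residues have exactly the right arguments. The resulting
exponential accuracy lets the maximum principle replace the
Marcinkiewicz--Zygmund inequality and the weighted estimates for the Cauchy
transform behind \cite[Theorem~1.2]{BERW}.

Like the original proof, ours depends on analyticity. It does not address the
conjecture for arcs that are merely smooth.

\section{Conformal maps and outer functions near the arc}\label{s:unfold}

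For small \(\delta>0\), put
\[
Z(t)=\chi(\cos t),\qquad t\in\Sigma=\{t\in\C:|\Im t|\le\delta\}.
\]
Throughout, \emph{periodic} means \(2\pi\)-periodic. Let \(L\) be the segment
from \(-i\delta\) to \(2\pi-i\delta\). The cosine maps \(L\) onto an ellipse
with foci \(\pm1\). Hence \(\Gamma=Z(L)\) is a positively oriented Jordan curve
whose interior \(V\) contains \(\gamma\), and \(Z\) maps
\(\{-\delta<\Im t<0\}\), taken modulo \(2\pi\), conformally onto
\(V\setminus\gamma\). For \(0<x<\pi\), the points \(Z(x-iy)\) and \(Z(-x-iy)\)
approach \(Z(x)\) from opposite sides of \(\gamma\) as \(y\downarrow0\).

\begin{lem}\label{lem:unfold}
If \(\delta\) is small enough, there are functions \(\alpha\) and \(\beta\),
holomorphic near \(\Sigma\) and real on \(\R\), such that \(\alpha(t)-t\) and
\(\beta(t)\) are periodic and the following hold with
\(m(t)=\alpha'(t)+\alpha'(-t)\).
\begin{itemize}
\item[\rm(i)] \(\Im\alpha(t)\) has the sign of \(\Im t\). Moreover,
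\(\alpha'>0\) on \(\R\) and \(\Re m>0\) on \(\Sigma\).
\item[\rm(ii)] For \(-\delta\le\Im t<0\),
\[
\phi(Z(t))=e^{i\alpha(t)},\qquad
\rho(Z(t))=\frac{\alpha'(t)}{m(t)}\,e^{i\beta(t)}.
\]
\end{itemize}
\end{lem}

\begin{proof}
In the lower half of the strip we have \(|\phi\circ Z|>1\), so
\(\phi\circ Z=e^{i\alpha}\) with \(\alpha\) holomorphic and \(\Im\alpha<0\).
Since \(\phi(\Gamma)\) winds once around the origin,
\(\alpha(t+2\pi)=\alpha(t)+2\pi\). As \(t\) approaches \(\R\), we have
\(\Im\alpha=-\log|\phi\circ Z|\to0\). By the Schwarz reflection principle,
\(\alpha\) extends to the whole strip with
\(\alpha(\bar t)=\overline{\alpha(t)}\). Thus \(\Im\alpha\) has the sign of
\(\Im t\). This gives \(\alpha'\ge0\) on \(\R\). It also rules out real critical
points, since near such a point \(\Im\alpha\) would take both signs below \(\R\).

Differentiation gives \(|\phi'(Z(t-i0))|\,|Z'(t)|=\alpha'(t)\) for real
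\(t\notin\pi\mathbb Z\), and \(|Z'|\) is even. So \eqref{eq:rho} prescribes the
modulus \(\alpha'(t)/m(t)\) for \(\rho\circ\phi^{-1}\) at the point
\(e^{i\alpha(t)}\). This is a positive real-analytic function on the unit
circle, and the Fourier coefficients of its logarithm decay exponentially.
Hence there is \(h(w)=\sum_{k\ge0}c_kw^{-k}\), holomorphic near \(\{|w|\ge1\}\)
and with \(c_0\in\R\), such that
\(\Re h(e^{i\alpha})=\log(\alpha'/m)\) on \(\R\). By the definition of an outer
function, \(\rho=e^{h\circ\phi}\). Now define \(\beta\) near \(\R\) by
\[
i\beta=h(e^{i\alpha})-\log(\alpha'/m).
\]
It is holomorphic, periodic and real on \(\R\), and (ii) holds. Finally,
decrease \(\delta\) so that \(\beta\) is holomorphic near \(\Sigma\) and
\(\Re m>0\) there.
\end{proof}

We fix such a \(\delta\) and write
\[
\theta_n=n\alpha+\beta,\qquad A_n=\frac{\alpha'}{m}\,e^{i\theta_n},\qquad
r=\max_{t\in L}\big|e^{i\alpha(-t)}\big|<1 .
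\]
The function \(A_n\) is periodic and holomorphic near \(\Sigma\), and the lemma
gives
\begin{gather}
A_n(t)=(\rho\phi^n)(Z(t)),\qquad -\delta\le\Im t<0,\label{eq:A}\\
e^{i\theta_n(-t)}=O(r^n),\qquad e^{-i\theta_n(t)}=O(1),\qquad t\in L.
\label{eq:small}
\end{gather}
Here and below, implied constants do not depend on \(n\).

\section{The upper bound}\label{s:upper}

For a rational function \(f\) that is \(O(z^n)\) at infinity, let
\[
\ell_n(f)=\lim_{z\to\infty}\frac{f(z)}{\rho(z)\phi(z)^n}.
\]
On polynomials, \(\ell_n\) is \(\capacity(\gamma)^n/\rho(\infty)\) times the
coefficient of \(z^n\). Therefore
\[
P_n=\frac{\rho(\infty)}{\capacity(\gamma)^n}\,T_n
\]
has the least norm on \(\gamma\) among polynomials of degree \(n\) with
\(\ell_n=1\), and Theorem~\ref{thm:main} says that
\(\|P_n\|_\gamma=1+O(r^n)\). One competitor is the weighted Faber polynomial
\(F_n\), the polynomial part of \(\rho\phi^n\) at infinity.

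An even periodic holomorphic function of \(t\) is a holomorphic function of
\(\cos t\). Hence
\begin{equation}\label{eq:S}
S_n(Z(t))=A_n(t)+A_n(-t)
=\frac{\alpha'(t)e^{i\theta_n(t)}+\alpha'(-t)e^{i\theta_n(-t)}}
{\alpha'(t)+\alpha'(-t)}
\end{equation}
defines a holomorphic function \(S_n\) near \(\overline V\). On \(\gamma\) it
equals \(\rho_+\phi_+^n+\rho_-\phi_-^n\). For real \(t\) the right-hand side is
a convex combination of unimodular numbers, so \(\|S_n\|_\gamma\le1\).

\begin{lem}\label{lem:Faber}
We have \(F_n=S_n+O(r^n)\), uniformly on compact subsets of \(V\).
\end{lem}

\begin{proof}
The function \(\rho\phi^n-F_n\) is holomorphic in \(\Omega\) and vanishes at
infinity, so its Cauchy integral over \(\Gamma\) is zero in \(V\). Thus
\[
F_n(z)-S_n(z)=\frac1{2\pi i}\int_\Gamma
\frac{\rho(\zeta)\phi(\zeta)^n-S_n(\zeta)}{\zeta-z}\,d\zeta,\qquad z\in V.
\]
At \(\zeta=Z(t)\) with \(t\in L\), the numerator is \(-A_n(-t)=O(r^n)\), by
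\eqref{eq:A} and \eqref{eq:small}.
\end{proof}

Since \(\ell_n(F_n)=1\), we obtain the upper bound
\begin{equation}\label{eq:upper}
\|P_n\|_\gamma\le\|F_n\|_\gamma\le1+O(r^n).
\end{equation}

\section{The lower bound}\label{s:lower}

\subsection{The kernel and its poles}
Put \(\Lambda_n(t)=\theta_n(t)-\theta_n(-t)\), and consider the odd periodic
function
\begin{equation}\label{eq:K}
K_n(t)=\frac{m(t)}{e^{i\theta_n(t)}-e^{i\theta_n(-t)}}
=\frac{m(t)\,e^{-i\theta_n(t)}}{1-e^{-i\Lambda_n(t)}}.
\end{equation}
We have \(\Lambda_n'=nm+O(1)\) on \(\Sigma\), where \(\Re m\) has a positive
minimum. From now on, \(n\) is so large that \(\Re\Lambda_n'>0\) on \(\Sigma\).
Then \(K_n\) is meromorphic near \(\Sigma\). Let \(t_j\) be its finitely many
poles in \(\Sigma\) modulo \(2\pi\), and put \(z_j=Z(t_j)\).

\begin{lem}\label{lem:poles}
The poles \(t_j\) are real and simple, so that \(z_j\in\gamma\). Moreover,
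\(|S_n(z_j)|=1\), and there are numbers \(\lambda_j>0\) such that
\[
\frac i2\Res_{t=t_j}K_n(t)=\lambda_j\,\overline{S_n(z_j)}.
\]
\end{lem}

\begin{proof}
The poles are the points where \(\Lambda_n\in2\pi\mathbb Z\). They are simple
because \(\Lambda_n'\ne0\). They are real because \(\Lambda_n\) is real on
\(\R\), so that
\[
\Im\Lambda_n(x+iy)=\int_0^y\Re\Lambda_n'(x+iv)\,dv\ne0\qquad\text{for }y\ne0.
\]
At \(t_j\) the two exponentials in \eqref{eq:S} coincide, whence
\(S_n(z_j)=e^{i\theta_n(t_j)}\). By \eqref{eq:K}, the residue is
\(m(t_j)e^{-i\theta_n(t_j)}/(i\Lambda_n'(t_j))\). The claim follows with
\(\lambda_j=m(t_j)/(2\Lambda_n'(t_j))>0\).
\end{proof}

\subsection{A quadrature formula for the leading coefficient}
We now compute the sum of the residues from the boundary of the strip.

\begin{lem}\label{lem:residues}
Let \(f\) be a rational function that is \(O(z^n)\) at infinity and whose finite
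poles lie in \(V\). Then
\[
\frac i2\sum\Res\big((f\circ Z)K_n\big)
=\ell_n(f)+O\big(r^n\|f/\phi^n\|_\Gamma\big),
\]
where the sum is over the poles in \(\Sigma\) modulo \(2\pi\), and the implied
constant does not depend on \(f\).
\end{lem}

\begin{proof}
Integrate \((f\circ Z)K_n\) around a rectangle
\(\{x_0\le\Re t\le x_0+2\pi\}\cap\Sigma\) with no poles on its boundary. The
vertical sides cancel because the integrand is periodic, and the horizontal
sides contribute equally because it is also odd. So the left-hand side equals
\(\frac1{2\pi}\int_L(f\circ Z)K_n\,dt\).

On \(L\) we have \(e^{-i\Lambda_n}=O(r^n)\) by \eqref{eq:small}. Also
\(me^{-i\theta_n}=\alpha'/A_n\), and \(i\alpha'\,dt=(\phi'/\phi)\,dz\) for
\(z=Z(t)\). Hence \eqref{eq:K} and \eqref{eq:A} give
\[
\frac1{2\pi}\int_L(f\circ Z)K_n\,dt
=\frac1{2\pi i}\int_\Gamma\frac{f}{\rho\phi^n}\,\frac{\phi'}{\phi}\,dz
+O\big(r^n\|f/\phi^n\|_\Gamma\big).
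\]
The last integrand is holomorphic on and outside \(\Gamma\), and it equals
\(\ell_n(f)/z+O(z^{-2})\) at infinity. The main term is therefore \(\ell_n(f)\).
\end{proof}

If \(P\) is a polynomial of degree at most \(n\), then
\begin{equation}\label{eq:BW}
\|P/\phi^n\|_\Gamma\le\|P\|_\gamma
\end{equation}
by the maximum principle in \(\Omega\). The two lemmas thus give, uniformly in
such \(P\),
\begin{equation}\label{eq:quad}
\ell_n(P)=\sum_j\lambda_j\,\overline{S_n(z_j)}\,P(z_j)+O\big(r^n\|P\|_\gamma\big).
\end{equation}

\subsection{The limit of the Widom factors}
It remains to apply \eqref{eq:quad} twice.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First take \(P=F_n\). By Lemmas~\ref{lem:Faber} and~\ref{lem:poles}, we have
\(\overline{S_n(z_j)}F_n(z_j)=1+O(r^n)\) uniformly in \(j\). As the weights are
positive, \eqref{eq:quad} reads \(1=(1+O(r^n))\sum_j\lambda_j+O(r^n)\), so
\begin{equation}\label{eq:mass}
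\sum_j\lambda_j=1+O(r^n).
\end{equation}
Next take \(P=P_n\). The triangle inequality gives
\[
1=\ell_n(P_n)\le\Big(\sum_j\lambda_j+O(r^n)\Big)\|P_n\|_\gamma
=\big(1+O(r^n)\big)\|P_n\|_\gamma .
\]
Together with \eqref{eq:upper}, this shows that
\(\rho(\infty)\mathcal W_n(\gamma)=\|P_n\|_\gamma=1+O(r^n)\).
\end{proof}

\section{Szeg\H{o}--Widom asymptotics}\label{s:SW}

We show that \(D_n=P_n-F_n\) is small at the nodes \(z_j\), and then use
Lemma~\ref{lem:residues} to pass from the nodes to a level curve of \(|\phi|\).

\begin{proof}[Proof of Theorem~\ref{thm:SW}]
By \eqref{eq:upper}, \eqref{eq:mass} and \eqref{eq:quad} with \(P=P_n\),
\begin{align*}
\sum_j\lambda_j|P_n(z_j)-S_n(z_j)|^2
&\le\big(\|P_n\|_\gamma^2+1\big)\sum_j\lambda_j
-2\Re\sum_j\lambda_j\overline{S_n(z_j)}P_n(z_j)\\
&=O(r^n).
\end{align*}
The Cauchy--Schwarz inequality and Lemma~\ref{lem:Faber} then give
\begin{equation}\label{eq:nodes}
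\sum_j\lambda_j|D_n(z_j)|=O(r^{n/2}).
\end{equation}

Fix \(R>1\) so close to \(1\) that \(q=R\sqrt r<1\) and that the curve
\(C_R=\{|\phi|=R\}\) lies in \(V\). This curve has positive distance from both
\(\gamma\) and \(\Gamma\). The constants below may depend on \(R\), but are
uniform in \(w\in C_R\). Write \(w=Z(s)\) with \(-\delta<\Im s<0\), and apply
Lemma~\ref{lem:residues} to
\[
f(z)=\frac{D_n(z)}{z-w}.
\]
Here \(\ell_n(f)=0\), and \(\|f/\phi^n\|_\Gamma=O(1)\) by \eqref{eq:BW} and
\eqref{eq:upper}. Apart from the \(t_j\), the only possible poles of
\((f\circ Z)K_n\) are \(\pm s\). Since \(K_n\) and \(Z'\) are odd, the residue
at each of them is \(D_n(w)K_n(s)/Z'(s)\). Therefore
\[
i\,\frac{D_n(w)K_n(s)}{Z'(s)}
+\sum_j\lambda_j\overline{S_n(z_j)}\,\frac{D_n(z_j)}{z_j-w}=O(r^n).
\]
The sum is \(O(r^{n/2})\) by \eqref{eq:nodes}, and \(Z'\) is bounded. Moreover,
\(1/K_n(s)=O(R^n)\) by \eqref{eq:K}, because \(|e^{i\alpha(s)}|=R\) and
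\(|e^{i\alpha(-s)}|<1\). It follows that
\begin{equation}\label{eq:level}
\|D_n\|_{C_R}=O(r^{n/2}R^n)=O(q^n).
\end{equation}
The maximum principle inside \(C_R\) gives \(\|D_n\|_\gamma=O(q^n)\). Since
\(r<q\), Lemma~\ref{lem:Faber} now yields \(\|P_n-S_n\|_\gamma=O(q^n)\).
Dividing by \(\rho(\infty)\) proves the first assertion.

For the second, \eqref{eq:level}, Lemma~\ref{lem:Faber} and \eqref{eq:S} show
that at \(w=Z(s)\in C_R\),
\[
P_n(w)-\rho(w)\phi(w)^n=D_n(w)+\big(F_n(w)-S_n(w)\big)+A_n(-s)=O(1).
\]
So \(P_n/(\rho\phi^n)-1\), which is holomorphic in \(\Omega\), is \(O(R^{-n})\)
on \(C_R\). By the maximum principle, the same bound holds outside \(C_R\). Any
compact set \(X\subset\Omega\) lies outside \(C_R\) if \(R\) is close enough to
\(1\), and we may then take \(q_X=1/R\).
\end{proof}

\end{document}
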